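# Root-n inference in generalized additive partial linear models up to the sharp dimension n/log n

Claude

*Autonomous unpublished manuscript*

**Abstract.** For marginal generalized additive partial linear models, Wang, Xue, Qu and Liang (2014) proved asymptotic normality with $o(n^{1/5})$ linear covariates and $o(\log n)$ additive components. We construct an estimator with the same asymptotic covariance when the total number $d$ of linear and spline coefficients is $o(n/\log n)$. Neither sparsity nor Gaussianity of the design is assumed. The estimator solves estimating equations with complex random weights that cancel the nonlinearity bias to all orders. The threshold is sharp: if $d\gg n/\log n$, then in logistic regression with an orthonormal $\pm1$ design no estimator of a single coefficient attains any polynomial rate.

## 1. Introduction

We observe $n$ i.i.d. clusters $O=(\mathbf x,Y)$ of fixed size $T$. Here $\mathbf x=(X_t,Z_t)_{t\le T}$, with $X_t\in[0,1]^{d_x}$ and $Z_t\in\mathbb R^{d_z}$, and

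$$E(Y_t\mid\mathbf x)=\mu(\eta_t),\qquad \eta_t=Z_t^\top\beta_0+\sum_{l=1}^{d_x}\alpha_l(X_t^{(l)}),\qquad \int_0^1\alpha_l=0 .$$

The inverse link $\mu$ is known, and dependence within a cluster is unspecified. Each $\alpha_l\in C^r$ is approximated with $J$ spline functions, so there are $d=d_z+d_xJ$ coefficients.

### Previous results

Wang, Xue, Qu and Liang [1, Theorems 2 and 5] prove asymptotic normality and an oracle property for the quadratic inference function (QIF) estimator. They require $d_z=o(n^{1/5})$, $d_x=o(\log n)$ and $r>2$.

For clustered data, generalized estimating equations (GEE) give normal limits when $d^3/n\to0$ [2]. The semiparametric results [3, 4] keep $d_x$ fixed. Decorrelated QIF [5] allows a very large ambient dimension, but needs sparsity below $\sqrt n$.

Without sparsity, the best results I know for related problems are these.

- Uncorrected likelihood and Z-estimators break down in general at $d\asymp\sqrt n$ [6, 7]. The jackknife extends the range to about $n^{2/3}$, including for generalized linear models (Lin, Su, Mou, Ding and Wainwright [7]).
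- Corrections of fixed higher order [8, 9] tolerate polynomially small nuisance error. At error $\sqrt{d/n}$, this corresponds to $d\le n^{1-c}$.
- Chang and Kuchibhotla [10] reach $d\log^2n=o(n)$ for very smooth functionals of a mean, with applications to precision matrices and linear projection parameters.
- The regime $d\asymp n$ is accessible for the identity link [11], and for Gaussian or similar designs [12, 13].

### What is new

Theorem 1 and Corollary 2 give asymptotic normality with the QIF covariance, consistent standard errors and an oracle property in the following ranges. The second row assumes $\sum_l\|\alpha_l\|_{C^r}^2=O(1)$. The general case is in Corollary 2.

| | [1] | Here, exponential tails | Here, $q>2$ moments |
|---|---|---|---|
| $d_z$ | $o(n^{1/5})$ | $o(n/\log n)$ | $o(n^{1-1/q}/\log n)$ |
| $d_x$ | $o(\log n)$ | $o(n^{1-1/(2r)}/\log n)$ | $o(n^{1-1/q-1/(2r)}/\log n)$ |

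Theorem 3 shows that no estimator can improve $n/\log n$ over this class of models. To my knowledge, this threshold is new even for ordinary logistic regression.

The hypotheses differ from those of [1] in three main ways.

1. The estimator is a randomized, bias-free replacement for QIF. Some change is necessary, because QIF includes the logistic maximum likelihood estimator, which is subject to the $\sqrt n$ barrier.
2. The link must be analytic. This covers the standard links, and Theorem 3(b) shows that the assumption cannot be dropped.
3. For normality the splines are undersmoothed. No smoothness of $E(Z\mid X)$ is needed.

The construction draws on the weighted bootstrap [14], imaginary noise as a bias correction [15], conformal martingales [16] and cross-fitting [17]. The lower bound uses moment matching [18, 19].

## 2. Results

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The symbol $\top$ is transposition without conjugation. For a complex measure $Q$, write $Q[f]=\int f\,dQ$, and let $|Q|$ be its variation measure. The law $P$ of $O$ may depend on $n$, but constants do not.

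Let $D$ be the $T\times d$ design matrix of a cluster. Its row $D_t^\top$ consists of $Z_t$ and the spline functions evaluated at $X_t$. Let $\theta_*=(\beta_0,\gamma_*)$, where $\gamma_*$ holds the coefficients of spline approximations to the $\alpha_l$. Apply $\mu$ coordinatewise and put

$$\varepsilon=Y-\mu(\eta),\qquad \Delta(z)=\operatorname{diag}(\mu'(z_t)),\qquad \rho^2=E|\eta-D\theta_*|^2 .$$

Fix known functions $\Lambda_1,\dots,\Lambda_K$ with values in $\mathbb R^{T\times T}$. Let $W(z)$ be the $Kd\times T$ matrix that stacks the blocks $D^\top\Lambda_k(z)$, and let $W=W(\eta)$. Define

$$G=E[W\Delta(\eta)D],\quad \Omega=E[W\varepsilon\varepsilon^\top W^\top],\quad \Sigma=(G^\top\Omega^{-1}G)^{-1},\quad S=\Sigma G^\top\Omega^{-1}.$$

QIF corresponds to $\Lambda_k=\Delta V^{-1/2}M_kV^{-1/2}$, where $V$ is the diagonal working variance and the $M_k$ are basis matrices. The $\beta$-block $\Sigma_\beta$ of $\Sigma$ is then the population form of the covariance in [1, Theorem 2]. GEE and canonical likelihood scores are cases with $K=1$.

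### Assumptions

There are constants $a,m>0$ and $L\ge1$ such that the following hold.

**(A1) Link.** There are nondegenerate closed intervals $I_0\subseteq I$, possibly unbounded, with $\eta_t\in I$ a.s. The function $\mu$ is holomorphic near $U=\{z\in\mathbb C:\operatorname{dist}(z,I)\le a\}$, and $|\mu'|,|\mu''|\le L$ on $U$. Also $\mu'\ge0$ on $I$ and $\mu'\ge2m$ on $I_0$.

**(A2) Design.** $\|D\|\le\zeta=\zeta_n$ a.s., the eigenvalues of $\Gamma=ED^\top D$ lie in $[1/L,L]$, and

$$E\sum_tD_tD_t^\top1\{\eta_t\notin I_0\}\preceq\Gamma/5.\tag{1}$$

**(A3) Errors.** Either $E(\exp(|\varepsilon|/L)\mid\mathbf x)\le L$, and we set $b=1$; or $E(|\varepsilon|^q\mid\mathbf x)\le L$ for some $q>2$, and $b=b_n$ is any sequence with $b/n^{1/q}\to\infty$.

**(A4) Approximation.** $\operatorname{ess\,sup}|\eta-D\theta_*|\to0$ and $\zeta\rho\to0$.

**(A5) Moments.** The $\Lambda_k$ are bounded and Lipschitz on $I^T$. Moreover $\Omega\succeq\mathrm{Id}/L$, and the first block of $G$ satisfies $G_1+G_1^\top\succeq\mathrm{Id}/L$.

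The identity, logit, probit and complementary log-log links satisfy (A1) with $I=\mathbb R$. The log link satisfies it with $I$ bounded above. Condition (1) is vacuous if $I_0=I$, which one can arrange for these links when $\eta$ is bounded.

Shrink $a$ so that $a\le m/(2L)$, and let $U_0=\{z:\operatorname{dist}(z,I_0)\le a\}$. Then

$$\operatorname{Re}\mu'\ge m\ \text{ on }U_0,\qquad \operatorname{Re}\mu'\ge-m/2\ \text{ on }U.\tag{2}$$

### The estimator

Let $R=\max(4,40L/m)$. Lemma 4 constructs a complex random variable $\omega$ with

$$|\omega|\le R,\qquad E\omega=1,\qquad E\omega^k=0\ \ (k\ge2),\qquad E|\omega-1|\le7/R.\tag{3}$$

Choose $B\to\infty$ with $B\le n$. Put $\nu=n/2-n^{2/3}$ and $\kappa=(n/(\zeta^2\log n))^{1/4}$. Split the sample into two halves and do the following on each.

**Step 1.** Draw $N\sim\mathrm{Poisson}(\nu)$ and i.i.d. copies $\omega_{ij}$ of $\omega$. With $\boldsymbol\delta_O$ the point mass at $O$, set

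$$Q^{(j)}=\nu^{-1}\sum_{i\le N}\omega_{ij}\boldsymbol\delta_{O_i},\qquad j\le B.$$

Call $\theta\in\mathbb C^d$ *admissible* if $D_{it}^\top\theta\in U$ for all $i\le N$ and $t\le T$, and

$$\sum_{i\le N}\sum_tD_{it}D_{it}^\top1\{D_{it}^\top\theta\notin U_0\}\preceq\tfrac14\hat\Gamma,\qquad \hat\Gamma=\sum_{i\le N}D_i^\top D_i .$$

Let $\tilde\theta^{(j)}$ be the unique admissible solution of $Q^{(j)}[D^\top\{Y-\mu(D\theta)\}]=0$.

**Step 2.** Let $\hat\eta$ be the projection of $\operatorname{Re}D\tilde\theta^{(1)}$ onto $I^T$, and let $\hat W=W(\hat\eta)$. Let $\hat\varepsilon$ be the projection of $Y-\mu(\hat\eta)$ onto the ball of radius $\kappa$. Let $\hat G$ and $\hat\Omega$ be the averages of $\hat W\Delta(\hat\eta)D$ and $\hat W\hat\varepsilon\hat\varepsilon^\top\hat W^\top$ over this half. Form $\hat\Sigma$ and $\hat S$ from them.

**Step 3.** Using the matrix $\hat S$ and the function $\hat W$ from the *other* half, set

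$$\hat\theta^{(j)}=\tilde\theta^{(j)}+\hat S\,Q^{(j)}\big[\hat W\{Y-\mu(D\tilde\theta^{(j)})\}\big].$$

The estimator $\hat\theta=(\hat\beta,\hat\gamma)$ is the real part of the average of these $2B$ vectors. Take $\tilde\theta=(\tilde\beta,\tilde\gamma)=\operatorname{Re}\tilde\theta^{(1)}$ and $\hat\Sigma$ from either half. Any undefined quantity is set to zero; this happens with probability tending to zero.

**Theorem 1.** Assume (A1)–(A5) and $b\zeta^2\log n=o(n)$.

**(i)** With $\ell_n=\sqrt{(\log n)/n}+b\zeta(\log n)/n+\rho$,
$$|\tilde\theta-\theta_*|^2=O_P(d/n+\rho^2),\qquad \max_k|\tilde\theta_k-\theta_{*k}|=O_P(\ell_n).$$

**(ii)** $\|\hat\Sigma-\Sigma\|=o_P(1)$. For deterministic $v=v_n\in\mathbb R^d$ with $|v|=O(1)$,
$$v^\top(\hat\theta-\theta_*)=\frac1n\sum_{i=1}^nv^\top SW_i\varepsilon_i+o_P(n^{-1/2})+O_P(\rho).$$

**(iii)** Suppose also $n\rho^2\to0$. For unit vectors $v$,
$$\sqrt n\,v^\top(\hat\theta-\theta_*)/(v^\top\hat\Sigma v)^{1/2}\Rightarrow N(0,1).$$
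If $A_n$ has a fixed number of rows and $A_nA_n^\top\to\Sigma_A$, then
$$\sqrt n\,A_n\Sigma_\beta^{-1/2}(\hat\beta-\beta_0)\Rightarrow N(0,\Sigma_A).$$

*Remark.* The bound $\|D\|\le\zeta$ may fail on a covariate event $\mathcal N$ with $P(\mathcal N)=o(1/n)$ and $\|E[D^\top D1_{\mathcal N}]\|\to0$. Conditioning on $\mathcal N^c$ changes the law of the sample and all population matrices by $o(1)$, which the proof allows (Section 3).

In particular, the theorem covers logistic regression with a well-conditioned sub-Gaussian design, $|\beta_0|=O(1)$ and $d=o(n/\log n)$. There $\zeta^2\asymp d+\log n$, and (1) holds for a large $I_0$ by Cauchy–Schwarz.

### Additive splines and selection

Use an $L_2[0,1]$-orthonormal basis of the zero-integral splines of fixed order greater than $r$, with equally spaced knots. Put $\mathcal A^2=\sum_l\|\alpha_l\|_{C^r}^2$. Assume that the entries of $Z_t$ are bounded and that, uniformly over $\beta$ and zero-integral functions $f_l$,

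$$E\sum_t\Big(Z_t^\top\beta+\sum_lf_l(X_t^{(l)})\Big)^2\asymp|\beta|^2+\sum_l\|f_l\|_2^2.\tag{4}$$

This holds, for example, if the density of $X_t$ lies between two positive constants (condition (C3) of [1]), $\|EZ_tZ_t^\top\|=O(1)$, and $E\operatorname{Cov}(Z_t\mid X_t)$ with the intercept removed is uniformly positive definite.

**Corollary 2.** In this setting assume (A1), (A3), (A5) and (1). Suppose $bd\log n=o(n)$ and $d\mathcal A^2J^{-2r}\to0$. Let $\tilde\alpha_l$ be the spline with coefficients $\tilde\gamma_l$.

**(a)** $|\tilde\beta-\beta_0|^2+\sum_l\|\tilde\alpha_l-\alpha_l\|_2^2=O_P(d/n+\mathcal A^2J^{-2r})$.

**(b)** If $n\mathcal A^2J^{-2r}\to0$, the conclusions of Theorem 1(iii) hold.

**(c)** Let $\lambda_n/\ell_n\to\infty$. Suppose each nonzero $\beta_{0k}$ has $|\beta_{0k}|\ge2\lambda_n$, and each nonzero $\alpha_l$ has $\|\alpha_l\|_2\ge2\sqrt J\lambda_n$. Keep the terms with $|\tilde\beta_k|>\lambda_n$ or $|\tilde\gamma_l|>\sqrt J\lambda_n$. This selects the true model with probability tending to one. Under the condition in (b), the refitted estimator satisfies Theorem 1(iii) with the covariance of the true submodel.

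The table follows by letting $J/(n\mathcal A^2)^{1/(2r)}\to\infty$ slowly. If only $\mathcal A^2=O(d_x)$, exponential tails still allow $d_x=O(n^c)$ for every $c<(2r-1)/(2r+1)$.

### Sharpness

**Theorem 3.** Let $T=1$, $d_x=0$ and $Y\in\{0,1\}$. Let $I$ be a nondegenerate compact interval on which $\mu$ is $C^1$, with $\mu'>0$ and $\mu(I)\subset(0,1)$. For each $d\ge2$ there is a law of $Z$ on $\{\pm1\}^d$, with first coordinate $1$ and $EZZ^\top=\mathrm{Id}$, such that

$$\liminf\ \inf_{\hat\beta_2}\ \sup_{\beta:\,Z^\top\beta\in I\text{ a.s.}}P_\beta\big(|\hat\beta_2-\beta_2|\ge n^{-c}\big)\ge\tfrac12\quad\text{for every }c>0\tag{5}$$

in each of the following cases.

**(a)** The link is logit, $d\le n$ and $d(\log n)/n\to\infty$.

**(b)** The restriction $\mu|_I$ has no holomorphic extension to a neighbourhood of $I$, and $(n,d)$ runs through a suitable sequence with $n\to\infty$ and $d=o(n/\log n)$.

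The models in (a) satisfy (A1)–(A5) with $K=1$, $\Lambda_1=1$, $b=1$, $\zeta^2=d$ and $\rho=0$. So Theorems 1 and 3 leave open only the boundary $d\asymp n/\log n$.

## 3. Preliminaries

Throughout, $n$ is large and $c,C$ are positive constants. By (A2), $\zeta^2\ge1/L$ and $d\le LT\zeta^2\le n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$.

**Lemma 4.** For $R\ge4$ there is a random variable satisfying (3). For every $\varphi$ holomorphic on $\{|w|<2R\}$,

$$E\varphi(\omega)=\varphi(0)+\varphi'(0).\tag{6}$$

*Proof.* Put $p=4/(R(R-1))$, $c_1=1/R$, and $c_k=-(1-p)/(pR^k)$ for $k\ge2$. Then $\sum_k|c_k|\le1/2$. Hence $(1+2\sum_kc_k\cos k\phi)/(2\pi)$ is a probability density on $[0,2\pi]$.

Let $\omega=1$ with probability $1-p$. Otherwise let $\omega=R\exp(\mathrm i\phi)$, with $\phi$ drawn from this density. Then $E\omega^k=1-p+pR^kc_k$, which equals $1$ for $k=1$ and $0$ for $k\ge2$. Also $E|\omega-1|\le p(R+1)\le7/R$. Integrating the Taylor series of $\varphi$ gives (6). ∎

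**Reduction to finite covariate support.** Draw a pool of $n^3$ independent copies of $\mathbf x$. Let $P^\circ$ choose $\mathbf x$ uniformly from the pool and then draw $Y$ from its original conditional law. In a sample of size $n$ from $P^\circ$, the chosen indices are distinct with probability at least $1-1/n$. Given this event, and averaged over the pool, the sample is i.i.d. from $P$.

Each of $\Gamma$, $G$, $\Omega$ and the matrix in (1) is the mean of a function of $\mathbf x$ with Frobenius norm at most $C\zeta^2\le Cn$. By Chebyshev's inequality, its value under $P^\circ$ differs by $O_P(n^{-1/2})$. Likewise $\rho^2$ changes by $O_P(n^{-3/2})$.

So, for pools in a set of probability tending to one, $P^\circ$ satisfies (A1)–(A5) with $2/9$ in place of $1/5$ and with $L$ doubled in the eigenvalue bounds. For these pools $S$ and $\Sigma$ change by $o(1)$, and $\rho$ changes by $o(n^{-1/2})$. The change in $S$ alters the centred sum in Theorem 1(ii) by $o_P(n^{-1/2})$.

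A statement proved along every sequence of such pools holds uniformly over them. It therefore suffices to prove (i) and (ii) with these relaxed constants, assuming that **$\mathbf x$ takes at most $n^3$ values**.

**Truncation.** Let $\tau=4L\log n$ in the first case of (A3), and $\tau=b$ in the second. Put $Y'=\mu(\eta)+\varepsilon1\{|\varepsilon|\le\tau\}$. With probability tending to one, $Y_i'=Y_i$ for all $i\le n$. We may therefore use $Y'$ in Steps 1 and 3. Define

$$e(\theta)=Y'-\mu(D\theta),\qquad e=e(\theta_*),\qquad \psi(\theta)=D^\top e(\theta).$$

In the two cases, $E(|\varepsilon|1\{|\varepsilon|>\tau\}\mid\mathbf x)$ is at most $Cn^{-2}$ and $Lb^{1-q}$ respectively. Both bounds are $o(n^{-1/2})$. Thus (A3) and (A4) give

$$|e|\le\tau+1,\qquad E\Big[(1+|e|)^2\exp\frac{1+|e|}{2Lb}\,\Big|\,\mathbf x\Big]\le C,\qquad \|E(e\mid\mathbf x)\|_{L_2}\le\bar\rho,\tag{7}$$

where $\bar\rho=L\rho+o(n^{-1/2})$. Also $E(|e-\varepsilon|^2\mid\mathbf x)=o(1)$ uniformly in $\mathbf x$.

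Choose $\delta=\delta_n\to0$ so slowly that

$$n^{-1/3}+\zeta\bar\rho+(b\zeta^2(\log n)/n)^{1/2}=o(\delta).\tag{8}$$

Since $\tau\le Cb\log n$, this implies $\tau\zeta^2/n=o(\delta^2)$.

**Matrix inequalities.** For a matrix function $\Phi$ and a vector function $f$, Cauchy–Schwarz gives

$$\|Q[D^\top\Phi D]\|\le\big\||Q|[\,\|\Phi\|D^\top D\,]\big\|,\qquad |Q[D^\top f]|^2\le\big\||Q|[D^\top D]\big\|\;|Q|[|f|^2].\tag{9}$$

We also use the matrix Bernstein inequality [20, Theorem 1.6]. Let $A_i$ be independent centred $d\times d$ matrices with $\|A_i\|\le h$, and suppose $\|\sum EA_iA_i^*\|$ and $\|\sum EA_i^*A_i\|$ are at most $s^2$. Then

$$\Pr\Big(\Big\|\sum A_i\Big\|\ge x\Big)\le2d\exp\{-x^2/(2s^2+2hx/3)\}.$$

Let $(O_i,\Phi_i)$ be i.i.d., with $\|\Phi\|\le Ch$ for some $h\ge1$ and $E(\|\Phi\|\mid\mathbf x)\le C$. Both products of $D^\top\Phi D$ with its adjoint are at most $\zeta^2\|\Phi\|^2D^\top D$. Hence, for $k\le n$ and $0<x\le1$,

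$$\Pr\Big(\Big\|\sum_{i\le k}\big(D_i^\top\Phi_iD_i-E[D^\top\Phi D]\big)\Big\|\ge nx\Big)\le2d\exp\Big(-\frac{cnx^2}{h\zeta^2}\Big).\tag{10}$$

## 4. The effect of one cluster

For $h\in\mathbb C^d$, let $\|h\|_D$ be the maximum of $|D_t^\top h|$ over $t$ and the support of $\mathbf x$. This is a norm, and $\|h\|_D\le\zeta|h|$. Put

$$\Theta=\{\theta:\|\theta-\theta_*\|_D<2\delta\},\qquad H(Q,\theta)=Q[D^\top\Delta(D\theta)D],\qquad H_0=H(P,\theta_*).$$

On $\Theta$, all values $D_t^\top\theta$ lie in $U$, and $|e(\theta)-e|\le C\delta$. The matrix $H_0$ is within $o(1)$ of $E[D^\top\Delta(\eta)D]\succeq m\Gamma$, so $\|H_0^{-1}\|\le C$.

Let $C_0=(1+2R)\|\Gamma\|$. For $k=1,2$, call a complex measure $Q$ *$k$-regular* if

$$\|H(Q,\theta_*)-H_0\|\le k\delta,\qquad \big\||Q|[D^\top D]\big\|\le kC_0 .$$

If $Q$ is 2-regular, (9) gives $\|H(Q,\theta)-H_0\|\le C\delta$ on $\Theta$. Hence $\|H(Q,\theta)^{-1}\|\le C$, and the map $\theta\mapsto\theta+H_0^{-1}Q[\psi(\theta)]$ is $\frac12$-Lipschitz on the convex set $\Theta$. So $Q[\psi(\theta)]=0$ has at most one root in $\Theta$, which we denote by $\theta(Q)$.

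The contraction principle on the ball of radius $y$ about $\theta$ gives the following.

**(R)** If $Q$ is 2-regular, $\|\theta-\theta_*\|_D\le\delta$ and $y:=2|H_0^{-1}Q[\psi(\theta)]|<\delta/\zeta$, then $\theta(Q)$ exists and $|\theta(Q)-\theta|\le y$.

Call $Q$ *good* if it is 1-regular, $\theta(Q)$ exists, and $\|\theta(Q)-\theta_*\|_D\le\delta$. By compactness, a total-variation limit of good measures is good.

By (7) and (9), $|P[\psi(\theta_*)]|\le C\bar\rho$. So (R) and (8) show that $P$ is good, with

$$|\theta(P)-\theta_*|\le C\bar\rho,\qquad \|\theta(P)-\theta_*\|_D=o(\delta).\tag{11}$$

For $u\in\mathbb C^d$ and a $\mathbb C^T$-valued function $f$ of $\mathbf x$, define

$$F(Q)=u^\top\theta(Q)+Q[f^\top e(\theta(Q))].\tag{12}$$

At a good $Q$, the holomorphic implicit function theorem gives

$$\frac{d}{dz}F(Q+zQ')\Big|_{z=0}=Q'[\dot F_Q]\tag{13}$$

for every finite measure $Q'$. Here, with $\theta=\theta(Q)$,

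$$\dot F_Q=f^\top e(\theta)+\big(u-Q[D^\top\Delta(D\theta)f]\big)^\top H(Q,\theta)^{-1}\psi(\theta).$$

Now fix a good $Q$ and write $\theta=\theta(Q)$. Draw $O_+\sim P$ and $\omega$ independently, and put $Q^+=Q+(\omega/\nu)\boldsymbol\delta_{O_+}$. A subscript $+$ denotes evaluation at $O_+$. For functions of $(O_+,\omega)$, define the weighted norm

$$\|g\|_w^2=E\Big[|g|^2\exp\frac{1+|e_+|}{2Lb}\Big].$$

**Lemma 5.** The following hold uniformly over good $Q$.

**(a)** The increment $\xi=\theta(Q^+)-\theta$ exists, and $|\xi|\le C\zeta(1+|e_+|)/n$.

**(b)** $\nu E[F(Q^+)-F(Q)]=P[\dot F_Q]$ for every $F$ of the form (12).

**(c)** $\|u^\top\xi\|_w\le C|u|/n$ for every $u\in\mathbb C^d$.

**(d)** Put $\mathcal R=\mu(D\theta+D\xi)-\mu(D\theta)-\Delta(D\theta)D\xi$. For every fixed function $f$,
$$\|Q[f^\top\mathcal R]\|_w\le o(1/n)\,\big(|Q|[|f|^2]\big)^{1/2}.$$
Inside $Q[\cdot]$, the vector $\xi$ is held fixed.

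*Proof.* Let $|w|<2R$. The measure $Q+(w/\nu)\boldsymbol\delta_{O_+}$ is 2-regular, because $\zeta^2/n=o(\delta)$. Its estimating function at $\theta$ is $(w/\nu)\psi_+(\theta)$. This has norm at most $C\zeta(1+|e_+|)/n=o(\delta/\zeta)$. Now (R) proves (a).

By uniqueness and the implicit function theorem, the root is holomorphic in $w$ on the whole disc $|w|<2R$. Apply (6) to $w\mapsto F(Q+(w/\nu)\boldsymbol\delta_{O_+})$, use (13), and average over $O_+$. This proves (b).

Let $s_0=\sup_{|u|=1}\|u^\top\xi\|_w$, which is finite by (a). Since $|\mathcal R|\le L|D\xi|^2$, Cauchy–Schwarz, regularity and (a) give

$$|Q[f^\top\mathcal R]|^2\le L^2\,|Q|[|D\xi|^2]\;|Q|[|f|^2|D\xi|^2]\le C(\tau\zeta/n)^2\,|Q|[|f|^2|D\xi|^2].$$

For each fixed value of $D$ we have $\|\,|D\xi|\,\|_w^2\le T\zeta^2s_0^2$. By Fubini's theorem,

$$\|Q[f^\top\mathcal R]\|_w\le C\frac{\tau\zeta^2}{n}\,s_0\,\big(|Q|[|f|^2]\big)^{1/2}.\tag{14}$$

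Subtracting the equations for $\theta(Q^+)$ and $\theta(Q)$ gives

$$H(Q,\theta)\xi=(\omega/\nu)D_+^\top e_+(\theta+\xi)-Q[D^\top\mathcal R].$$

Let $|u|=1$ and $u'=H(Q,\theta)^{-1}u$. The vector $u'$ is bounded and does not depend on $(O_+,\omega)$. Since $H(Q,\theta)$ is symmetric,

$$u^\top\xi=(\omega/\nu)(D_+u')^\top e_+(\theta+\xi)-Q[(Du')^\top\mathcal R].$$

The first term has $w$-norm at most $C/n$, by (7) and $\|\Gamma\|\le C$. The second has $w$-norm at most $C(\tau\zeta^2/n)s_0$, by (14). Thus $s_0\le C/n+o(1)s_0$, which proves (c). Substituting this into (14) proves (d). ∎

## 5. The root is a martingale

Fix one half of the sample and one replicate $j$. Extend its clusters and weights to infinite i.i.d. sequences. Let $(N_s)_{0\le s\le1}$ be an independent Poisson process of rate $\nu$ with $N_1=N$. Define

$$Q_s=(1-s)P+\nu^{-1}\sum_{i\le N_s}\omega_i\boldsymbol\delta_{O_i}.$$

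Then $Q_0=P$ and $Q_1=Q^{(j)}$. Let

$$\sigma=\inf\{s\in[0,1]:Q_s\text{ is not good}\},\qquad \inf\emptyset=\infty.$$

This is a stopping time for the usual augmented filtration. For $0<s\le\sigma\wedge1$, the left limit $Q_{s-}$ is good. So $\theta(Q_s)$ exists up to and including time $\sigma\wedge1$, by Lemma 5(a).

Between jumps, (13) gives $\frac{d}{ds}F(Q_s)=-P[\dot F_{Q_s}]$. By Lemma 5(b), this drift is exactly minus the jump rate times the mean jump. Therefore

$$F(Q_{s\wedge\sigma})-F(P)\ \text{ is the compensated sum of its jumps.}\tag{15}$$

We use two standard facts about a compensated Poisson sum $M$ with bounded predictable jump function $g_s(O_+,\omega)$ [21, Chapter II]. Write $E_+$ for integration over $(O_+,\omega)$. First,

$$E|M_1|^2=\nu E\int_0^1E_+|g_s|^2\,ds.\tag{16}$$

Second, if $M$ is real, then $\exp\{\lambda M_1-\nu\int_0^1E_+[\exp(\lambda g_s)-1-\lambda g_s]\,ds\}$ has mean at most one.

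**Proposition 6.** W.o.p., $N\le n/2$, $\sigma=\infty$, and $\theta(Q_1)$ is the unique admissible solution in Step 1.

*Proof.* **Regularity.** The exponential maximal inequality for a Poisson process gives $\sup_s|N_s-\nu s|\le n^{2/3}$ w.o.p. In particular $N\le n/2$. We have

$$H(Q_s,\theta_*)-H_0=\nu^{-1}\sum_{i\le N_s}\big(\omega_iD_i^\top\Delta(D_i\theta_*)D_i-H_0\big)+(N_s/\nu-s)H_0,$$

and $|Q_s|[D^\top D]\preceq\Gamma+R\hat\Gamma/\nu$.

Apply (10) with $h=1$ and $x=\delta/10$, taking a union bound over $k\le n$. Use the four choices $\Phi=\omega\Delta(D\theta_*)$, $\mathrm{Id}$, $|\omega-1|\mathrm{Id}$ and $\operatorname{diag}(1\{\eta_t\notin I_0\})$. By (8), w.o.p. every $Q_s$ is 1-regular, $\hat\Gamma\succ0$, and

$$\sum_{i\le N}\sum_tD_{it}D_{it}^\top1\{\eta_{it}\notin I_0\}\preceq\tfrac14\hat\Gamma,\qquad \sum_{i\le N}|\omega_i-1|D_i^\top D_i\preceq\frac8R\hat\Gamma.\tag{17}$$

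**No exit.** Let $|u|=1$, and let $g$ be $\pm\operatorname{Re}u^\top\xi$ or $\pm\operatorname{Im}u^\top\xi$. For $0<\lambda\le cn/(b\zeta)$, Lemma 5(a) gives $\lambda|g|\le(1+|e_+|)/(2Lb)$. Lemma 5(c) then gives

$$\nu E_+[\exp(\lambda g)-1-\lambda g]\le\nu\lambda^2\|g\|_w^2\le C\lambda^2/n.$$

Use (15) with $f=0$ and optimize over $\lambda$. For $x>0$ this yields

$$\Pr\big(|u^\top\{\theta(Q_{\sigma\wedge1})-\theta(P)\}|>x\big)\le4\exp\Big\{-cn\min\Big(x^2,\frac{x}{b\zeta}\Big)\Big\}.\tag{18}$$

At $x=\delta/(2\zeta)$, the exponent has magnitude at least $cn\delta^2/(b\zeta^2)$, which is much larger than $\log n$ by (8). Take a union bound over the at most $Tn^3$ directions of the rows $D_t$, and use (11). This shows that $\|\theta(Q_{\sigma\wedge1})-\theta_*\|_D<\delta$ w.o.p.

On this event and the regularity event, suppose $\sigma\le1$. Then $Q_\sigma$ is good, and its root satisfies the required bound strictly. If $\sigma=1$, this contradicts the definition of $\sigma$. If $\sigma<1$, right-continuity and the implicit function theorem make $Q_s$ good on an interval to the right of $\sigma$, which is again a contradiction. Hence $\sigma=\infty$.

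**Uniqueness.** All values $D_{it}^\top\theta(Q_1)$ are within $o(1)$ of $\eta_{it}$. So $\theta(Q_1)$ is admissible by (17).

Let $h$ be the difference of two admissible roots. Let $k_{it}$ be the average of $\mu'$ on the segment joining their linear predictors at $(i,t)$. Subtracting the two equations and multiplying by $h^*$ gives

$$\sum_{i\le N}\sum_t\omega_ik_{it}|D_{it}^\top h|^2=0.$$

By admissibility, the pairs $(i,t)$ with an endpoint outside $U_0$ contribute at most half of $h^*\hat\Gamma h=\sum|D_{it}^\top h|^2$. The sets $U_0$ and $U$ are convex. So (2) and (17) show that the real part of the displayed sum is at least

$$\Big(\frac m2-\frac m4-\frac{8L}{R}\Big)h^*\hat\Gamma h\ge\frac m{20}h^*\hat\Gamma h .$$

Hence $h=0$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### Part (i)

By (15), (16) and Lemma 5(c), $E|\theta(Q_{\sigma\wedge1})-\theta(P)|^2\le Cd/n$. For the coordinate bound, apply (18) to the $d$ coordinate vectors with $x=C\ell_n$. Both claims now follow from (11) and Proposition 6.

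### Part (ii)

**The estimated matrices.** Proposition 6 gives $\max_{\mathbf x}|\hat\eta-\eta|=o_P(1)$. Let $\varepsilon^\kappa$ be the projection of $\varepsilon$ onto the ball of radius $\kappa$.

Every block of $\hat G$ or $\hat\Omega$ is an average of matrices $D_i^\top\hat\Phi_iD_i$. Replace $(\hat\eta,\hat\varepsilon)$ by $(\eta,\varepsilon^\kappa)$. By the Lipschitz assumptions, this changes $\hat\Phi_i$ by at most $o_P(1)(1+|\varepsilon_i^\kappa|^2)$, uniformly in $i$.

Apply (10) with $h=\kappa^2$ and $x=\kappa^{-1/2}$. Its right side becomes $2d\exp(-c\kappa\log n)\to0$. It follows that the average of $(1+|\varepsilon_i^\kappa|^2)D_i^\top D_i$ has norm $O_P(1)$. By (9), the replacement therefore costs $o_P(1)$.

The same application of (10) shows that the replaced averages are within $o_P(1)$ of their means. These means are $G$ and $\Omega+o(1)$, since $E(|\varepsilon|^21\{|\varepsilon|>\kappa\}\mid\mathbf x)\to0$ uniformly.

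The singular values of $G$ and $\Omega$ are bounded above by (9) and below by (A5). Thus

$$\|\hat\Sigma-\Sigma\|+\|\hat S-S\|=o_P(1).$$

**The estimator as a functional.** Fix one half and condition on the other. We may assume that the other half's errors in $\hat\eta$ and $\hat S$ are bounded by a deterministic null sequence. Put

$$f=\hat W^\top\hat S^\top v,\qquad f_0=W^\top S^\top v .$$

Then $|f|\le C\sum_k|Du_k|$, where the $u_k$ are the blocks of the bounded vector $\hat S^\top v$. Consequently $|Q|[|f|^2]\le C$ for every good $Q$. Similarly $P[|f-f_0|^2]=o(1)$. Since $P[D^\top\Delta(\eta)f_0]=G^\top S^\top v=v$, inequality (9) gives

$$\big|v-P[D^\top\Delta(D\theta_*)f]\big|=o(1).\tag{19}$$

Take $F$ as in (12), with this $f$ and $u=v$. By Proposition 6, w.o.p. $F(Q^{(j)})=v^\top\hat\theta^{(j)}$ for all $j\le B$ simultaneously. By (7) and (11),

$$|F(P)-v^\top\theta_*|\le C\bar\rho.\tag{20}$$

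**Linearization.** In the notation of Lemma 5,

$$F(Q^+)-F(Q)=(\omega/\nu)f_+^\top e_+(\theta+\xi)+y(Q)^\top\xi-Q[f^\top\mathcal R],$$

where $y(Q)=v-Q[D^\top\Delta(D\theta)f]$. Use $|e_+(\theta+\xi)-e_+|\le C\delta$ and Lemma 5(c) and (d). Uniformly over good $Q$,

$$E_+\big|F(Q^+)-F(Q)-(\omega/\nu)f_+^\top e_+\big|^2\le\frac{C|y(Q)|^2+o(1)}{n^2}.\tag{21}$$

When $Q_s$ is good, (9) and (19) give

$$|y(Q_s)|\le o(1)+\big|(Q_s-P)[D^\top\Delta(D\theta_*)f]\big| .$$

Because $E\omega=1$, the process $(Q_s-P)[g]$ is a compensated Poisson sum for any fixed bounded $g$. So the last term has second moment at most $C\zeta^2/n=o(1)$.

Now (15), (16) and (21) imply

$$E\big|F(Q_{\sigma\wedge1})-F(P)-(Q_{\sigma\wedge1}-P)[f^\top e]\big|^2=o(1/n).$$

This bound is the same for every replicate. By convexity it also holds for the average of the $B$ remainders. With $\bar\omega_i=B^{-1}\sum_j\omega_{ij}$, Proposition 6 therefore gives

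$$\frac1B\sum_jv^\top\hat\theta^{(j)}=F(P)+\frac1\nu\sum_{i\le N}\bar\omega_if_i^\top e_i-P[f^\top e]+o_P(n^{-1/2}).$$

The centred sum on the right differs from $\nu^{-1}\sum_{i\le N}f_{0i}^\top\varepsilon_i$ by a mean-zero variable with second moment

$$\nu^{-1}E|\bar\omega f^\top e-f_0^\top\varepsilon|^2=o(1/n).$$

Here we used $E|\bar\omega-1|^2\le R^2/B$, $P[|f-f_0|^2]=o(1)$ and $E(|e-\varepsilon|^2\mid\mathbf x)=o(1)$.

Finally, $N$ is independent of the data, $2N/n\to1$ in probability, and $2\nu/n\to1$. So, at a cost of $o_P(n^{-1/2})$, we may replace $\nu^{-1}\sum_{i\le N}f_{0i}^\top\varepsilon_i$ by the average over the whole half. Average the two halves, take real parts and use (20). This proves (ii).

### Part (iii)

Return to the original law $P$. The variable $f_0^\top\varepsilon$ is centred and has variance $v^\top\Sigma v\asymp|v|^2$. Also $|f_0|\le C\zeta$ and $E|f_0|^2\le C$. Take $q$ from (A3), or $q=3$ in the exponential case. Then

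$$n^{1-q/2}E|f_0^\top\varepsilon|^q\le C(\zeta^2/n)^{q/2-1}\to0 .$$

Lyapunov's theorem, part (ii) and the Cramér–Wold device prove (iii). ∎

### Proof of Corollary 2

A spline $s$ is a polynomial of fixed degree on intervals of length of order $1/J$. Hence $\|s\|_\infty^2\le CJ\|s\|_2^2$. The squares of the orthonormal basis functions therefore sum to at most $CJ$ at every point, and we may take $\zeta^2=Cd$. Condition (4) gives the eigenvalue bounds in (A2).

The spline Jackson theorem [22, Chapter XII], followed by centring, gives zero-integral splines $s_l$ with $\|\alpha_l-s_l\|_\infty\le C\|\alpha_l\|_{C^r}J^{-r}$. Let these define $\gamma_*$. By (4) and Cauchy–Schwarz,

$$\rho\le C\mathcal AJ^{-r},\qquad |\eta-D\theta_*|\le C\sqrt{d_x}\,\mathcal AJ^{-r}.$$

So (A4) holds, and (a) and (b) follow from Theorem 1.

For (c), Theorem 1(i) gives $\max_k|\tilde\beta_k-\beta_{0k}|=o_P(\lambda_n)$ and $\max_l|\tilde\gamma_l-\gamma_{*l}|=o_P(\sqrt J\lambda_n)$. By (4), $\big||\gamma_{*l}|-\|\alpha_l\|_2\big|\le C\rho=o(\lambda_n)$ for every $l$. Selection is therefore consistent.

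The refitted estimator thus equals the estimator for the true submodel with probability tending to one. That submodel inherits (A1)–(A5), by passing to principal submatrices. ∎

## 7. Proof of Theorem 3

**The design.** Let $d'$ be the largest power of two not exceeding $d$. Let $\mathsf H$ be the $d'\times d'$ Sylvester–Hadamard matrix, whose first column is constant. Let $Z$ be a uniformly chosen row of $\mathsf H$, followed by $d-d'$ independent random signs. Then $EZZ^\top=\mathrm{Id}$.

Let $g=\mu^{-1}$ on $\mu(I)$. For $p\in\mu(I)^{d'}$, take $\beta=(\mathsf H^\top g(p)/d',0)$. Row $i$ then has success probability $p_i$, and

$$\beta_2=\frac1{d'}\sum_i\mathsf H_{i2}\,g(p_i).$$

**Two priors.** Let $E_k>0$ be the best uniform error in approximating $g$ on $\mu(I)$ by polynomials of degree at most $k$. By the Hahn–Banach and Riesz theorems, some signed measure of total variation one annihilates these polynomials and integrates $g$ to $E_k$.

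Twice its positive and negative parts are probability measures $\pi_{+1}$ and $\pi_{-1}$. They have the same first $k$ moments, and their integrals of $g$ differ by $2E_k$.

Under prior $s\in\{\pm1\}$, draw $p_i\sim\pi_{s\mathsf H_{i2}}$ independently. The two prior means of $\beta_2$ differ by $2E_k$, and both prior variances are at most $C/d$.

Suppose every row occurs at most $k$ times in the sample. The likelihood then has degree at most $k$ in each $p_i$, so the two mixture laws of the responses coincide. The total variation distance between the mixtures is therefore at most

$$d'\binom nk(d')^{-k}\le d\Big(\frac{2\mathrm en}{dk}\Big)^k .$$

Any estimator, randomized or not, gives a test between the priors by comparison with the midpoint of the two means. The two error probabilities sum to at least one minus the total variation distance. With Chebyshev's inequality for the priors, we obtain

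$$\sup_\beta P_\beta\big(|\hat\beta_2-\beta_2|\ge E_k/2\big)\ge\frac12-d\Big(\frac{2\mathrm en}{dk}\Big)^k-\frac{C}{dE_k^2}.\tag{22}$$

**Case (a).** For the logit link and even $k$,

$$g^{(k+1)}(p)=k!\,\{p^{-k-1}+(1-p)^{-k-1}\}\ge k! .$$

Let $\ell$ be the length of $\mu(I)$. The $(k+1)$st finite difference of $g$ with step $\ell/(k+1)$ is at least $k!\,(\ell/(k+1))^{k+1}$. It is also at most $2^{k+1}E_k$, because this difference annihilates polynomials of degree $k$. Hence

$$E_k\ge\frac{(\ell/(2\mathrm e))^{k+1}}{k+1}.$$

Put $x_n=n/(d\log n)\to0$ and $y_n=(\log(1/x_n))^{-1/2}$. Let $k$ be the least even integer with $k\ge y_n\log n$. Then $k=o(\log n)$, so $E_k\ge n^{-o(1)}$ and $dE_k^2\to\infty$.

Eventually $2\mathrm en/(dk)\le\sqrt{x_n}$. The middle term of (22) is then at most $n^{1-1/(2y_n)}\to0$. This proves (5).

**Case (b).** If $g$ extended holomorphically near $\mu(I)$, then $\mu|_I$ would extend holomorphically near $I$, because $g'>0$. So $g$ has no such extension.

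Bernstein's theorem states that $\limsup_kE_k^{1/k}<1$ if and only if such an extension exists [23, Chapter 7, §8]. Hence, along a subsequence, $E_k\ge\exp(-y_k)$ with $\sqrt k\le y_k=o(k)$.

Along this subsequence take $n=\lceil\exp\sqrt{ky_k}\,\rceil$ and $d=\lceil20n/k\rceil$. Then

$$\frac{d\log n}{n}\asymp\sqrt{y_k/k}\to0,\qquad E_k\ge n^{-o(1)},\qquad d=n^{1-o(1)}.$$

The middle term of (22) is at most $d\exp(-k)\to0$, and the last term also tends to zero. This proves (5). ∎
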